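\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\bbS{{\mathbb S}}
\def\DD{{\mathbb D}}
\def\cU{{\mathcal U}}
\def\ri{{\mathrm i}}
\def\one{{\mathbf 1}}
\def\U{{\rm U}}
\def\SU{{\rm SU}}
\def\GL{{\rm GL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cer}{cer}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Two-step logarithms and the exponential rank of $C(X)\otimes M_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exponential rank of $C(X)\otimes M_n$ counts the exponentials needed to factorise a null-homotopic family of unitary $n\times n$ matrices over a compact space $X$. It is well understood when $X$ has dimension $d\le2$. In higher dimensions eigenvalue crossings intervene, and for large $n$ it has only been located between $2$ and $4$. We prove that products of two exponentials are dense as soon as $d\le 3$ or $n\ge d+\sqrt d$, by disentangling the eigenphases as one does the bands of a metal. We also show that density cannot be improved to equality. The exponential rank is therefore exactly $2+\varepsilon$ for every compact manifold of dimension $d\ge4$ when $n\ge d+\sqrt d$, and for every compact three-manifold when $n=2$.
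\end{abstract}

\section{Introduction}

This paper is about logarithms of matrices that depend on a parameter. The starting point is a continuous family $u(x)$ of unitary $n\times n$ matrices, where $x$ runs over a compact space $X$ of dimension $d$. Each $u(x)$ equals $e^{\ri a(x)}$ for some Hermitian $a(x)$, and one would like $a$ to be continuous. For this $u$ must be homotopic to the identity, which we assume throughout. When $X$ is a Brillouin torus, the question arises in the construction of Wannier functions, where a logarithm provides an explicit homotopy \cite{CHN,CM}. It also arises for periodically driven crystals, where $u$ is the evolution over one period and $a$ is an effective Hamiltonian \cite{NR}.

The obvious method is to follow the eigenphases of $u(x)$, repeated with period $2\pi$, and to keep $n$ consecutive ones. It breaks down where the lowest retained eigenphase meets the one below it. For $d\le2$ a small perturbation removes such crossings. For $d\ge3$ they are stable: they are Weyl points, and they carry a topological charge.

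One therefore allows several factors, $u=e^{\ri a_1}\cdots e^{\ri a_k}$. The number required is the \emph{exponential rank} of the $C^*$-algebra $C(X)\otimes M_n$. This invariant goes back to Phillips and Ringrose \cite{PR,Ph91}, and is surveyed in \cite{PhS}. The value $k+\varepsilon$ means that products of $k$ exponentials are dense but do not give everything. The rank is at most $1+\varepsilon$ when $d\le 2$ \cite{Ph91,Ph94}, and the same bound holds for algebras of real rank zero \cite{Lin}. This is also the situation behind the two-step logarithms of \cite{CHN,CM}.

We are interested in the case $d\ge3$, where the reference is Phillips' paper \emph{How many exponentials?} \cite{Ph94} (see also \cite{PhS,Ph96}). For manifolds of dimension at least $3$ and $n\ge2$, the rank is at least $2$, and it grows at least like $d/n^2$. For fixed $d$ it is at most $4$ once $n$ is large enough. To our knowledge this range has not been narrowed since, and the exact value has not been found for any manifold of dimension $d\geq3$ and any $n\ge2$.

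We show that the value is $2+\varepsilon$ for all manifolds of dimension $d\geq4$ and all $n\ge d+\sqrt d$. The upper bound comes from an idea of Cornean, Gontier, Levitt and Monaco \cite{CGLM}. In a three-dimensional metal, Weyl points make the spectral projectors discontinuous. Those authors prove that a smooth projector can nevertheless be fitted between the two neighbouring spectral projectors, because the Weyl charges cancel globally. We apply this to the eigenphases of $u$. The fitted projector yields an exact logarithm of the family obtained by collapsing a few eigenphases to a point, and the collapse is undone by a second exponential. The lower bound has a different mechanism. A factorisation that survives enough perturbations carries a sequence of Chern numbers, and we construct a family for which no such sequence can exist.

Section~\ref{sec:main} contains the assumptions and the statements. Section~\ref{sec:tools} collects what we need on projectors and winding numbers, and the upper bound is proved in Section~\ref{sec:proof}. The lower bound is the subject of Appendices~\ref{app:no} and~\ref{app:two}.

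\section{Main results}\label{sec:main}

\subsection{Statement of the problem}

Let $X$ be a compact Hausdorff space. All families are continuous in $x\in X$, and $\|\cdot\|$ denotes the supremum of the operator norm. We write $\cU_0(X,n)$ for the group of maps $X\to\U(n)$ that are homotopic to the constant map $1$. An \emph{exponential} is a map $e^{\ri a}$, with $a$ a family of Hermitian matrices. Subdividing a homotopy shows that every $u\in\cU_0(X,n)$ is a finite product of exponentials, which can be taken arbitrarily close to $1$.

The exponential rank $\cer(C(X)\otimes M_n)$ takes its values in the ordered set
\[
1<1+\varepsilon<2<2+\varepsilon<3<\dots<\infty .
\]
It is at most $k$ if every element of $\cU_0(X,n)$ is a product of $k$ exponentials. It is at most $k+\varepsilon$ if such products are dense in $\cU_0(X,n)$, and then $k+1$ factors always suffice.

\subsection{Assumptions and statement of the main results}

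The upper bound requires the matrices to be large enough compared with the dimension.
\begin{center}
{\bf Assumption 1:} {\em $X$ has covering dimension at most $d$, and either $d\le3$ or $n\ge d+\sqrt d$.}
\end{center}

\begin{theorem}\label{th:main}
Under Assumption 1, the families of the form $e^{\ri a}e^{\ri b}$ with $\|b\|<\pi$ form an open and dense subset of $\cU_0(X,n)$. In particular, $\cer(C(X)\otimes M_n)\le2+\varepsilon$.
\end{theorem}

The word ``dense'' cannot be removed, even if no bound is imposed on $a$ and $b$.

\begin{theorem}\label{th:no}
There is a three-dimensional compact set $Y\subset\R^4$ such that, for every $n\ge2$, some element of $\cU_0(Y,n)$ is not a product of two exponentials. For $n=2$, the same holds with $Y$ replaced by the closed three-dimensional ball.
\end{theorem}

Such an element extends to any compact Hausdorff space $X$ containing $Y$: write it as a finite product of exponentials and extend the exponents by Tietze's theorem. The extension is not a product of two exponentials either. This leads to our second assumption.
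\begin{center}
{\bf Assumption 2:} {\em $n\geq2$ and $X$ contains a four-dimensional ball,\\ or $n=2$ and $X$ contains a three-dimensional ball.}
\end{center}

\begin{corollary}\label{cor:value}
Under Assumptions 1 and 2, $\cer(C(X)\otimes M_n)=2+\varepsilon$. This covers every compact manifold of dimension $d\ge4$ with $n\ge d+\sqrt d$, and every compact three-manifold with $n=2$. Moreover, for each $n\ge2$, the maximum of $\cer(C(X)\otimes M_n)$ over compact spaces of dimension $3$ is $2+\varepsilon$.
\end{corollary}

For invertible matrices, the bound for large $n$ in \cite{Ph94,Ph96} is five factors.

\begin{corollary}\label{cor:GL}
Under Assumption 1, every null-homotopic $g:X\to\GL_n(\C)$ is a product $e^{A}e^{B}e^{C}$, with $A,B,C:X\to M_n(\C)$ continuous.
\end{corollary}

\begin{proof}
Write $g=u|g|$. By Theorem~\ref{th:main}, $u=e^{\ri a}e^{\ri b}v$ with $v$ as close to $1$ as we wish. Then $v|g|$ has its spectrum in the right half-plane, and its principal logarithm is continuous.
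\end{proof}

\subsection{Discussion on assumptions and statements}\label{sec:discuss}

\paragraph{Assumptions}
Some relation between $n$ and $d$ is necessary in Theorem~\ref{th:main}, because of the lower bound of order $d/n^2$ in \cite{Ph94}. We do not know where the true threshold lies between $n\sim\sqrt d$ and $n\sim d$. We also leave open whether two exponentials always suffice when $X$ is a three-manifold and $n\ge3$.

\paragraph{Relationship to disentangled Wannier functions}
Following the numerical scheme of \cite{SMV}, the main theorem of \cite{CGLM} constructs a smooth projector of rank $N+1$ between the projectors on the first $N$ and $N+2$ bands of a three-dimensional metal. Lemmas~\ref{lem:sandwich} and~\ref{lem:generic} below give a continuous version of this in any dimension. They use general position in place of the extension argument of \cite{CGLM}. Related objects are the spectral sections of Melrose and Piazza \cite{MP} and the interpolating projections of \cite{DNNP}, and we claim no novelty for these two lemmas. The new step is to combine such a projector with a collapse of the window that need not be small. This replaces the reduction to a corner of the matrix algebra, on which the bound $4$ rests.

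\paragraph{Regularity}
Let $X$ be a torus, and let $u$ belong to the open dense set of Theorem~\ref{th:main}. We may replace $a$ by a nearby trigonometric polynomial, and then take for $\ri b$ the principal logarithm of $e^{-\ri a}u$. This $b$ is smooth or analytic whenever $u$ is. In the analytic case, $u$ is thus generated by a two-step drive, with one Hamiltonian of finite range and one with exponentially decaying hopping. The counterexamples of Theorem~\ref{th:no} are not analytic, and we do not know whether analytic ones exist.

\section{Disentangled projectors and winding numbers}\label{sec:tools}

We use the following standard consequence of transversality \cite{GP}, applied simplex by simplex. Let $X$ be a finite simplicial complex of dimension at most $d$, and let $Z$ be a closed semialgebraic subset of a unitary group or of a Grassmannian. If $Z$ has real codimension larger than $d$, the maps on $X$ that avoid $Z$ are dense. If $Z$ is a submanifold of codimension $d$, the maps that meet $Z$ at finitely many points of $X$ are dense.

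Let $H(x)$ be a family of Hermitian $M\times M$ matrices, with eigenvalues $\lambda_1(x)\le\dots\le\lambda_M(x)$, and let $\alpha<\beta$ be continuous real functions on $X$. Spectral projectors such as $\one(H\le\alpha)$ need not be continuous. We call a family of orthogonal projectors $P_0$ \emph{transverse} at $x$ if
\begin{equation}\label{eq:transverse}
\Ran P_0\cap\Ran\one(H\ge\beta)=\{0\}\quad\text{and}\quad\ker P_0\cap\Ran\one(H\le\alpha)=\{0\}\qquad\text{at }x.
\end{equation}

\begin{lemma}\label{lem:sandwich}
If some $P_0$ is transverse everywhere, then there is a continuous family of orthogonal projectors $P$ with
\begin{equation}\label{eq:sandwich}
\one(H\le\alpha)\le P\le\one(H<\beta).
\end{equation}
\end{lemma}

\begin{proof}
The matrices $g=(\beta-H)_+$ and $f=(H-\alpha)_+$ are continuous in $x$. By \eqref{eq:transverse}, $g$ is injective on $\Ran P_0$. Hence $F:=g\Ran P_0$ is a continuous family of subspaces, and $F^\perp\supset\Ran\one(H\ge\beta)$.

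If $\xi\in F^\perp\cap\Ran\one(H\le\alpha)$, then $g\xi\in\ker P_0\cap\Ran\one(H\le\alpha)$. So $g\xi=0$, and $\xi=0$ because $\alpha<\beta$. Thus $f$ is injective on $F^\perp$, and $fF^\perp$ is a continuous family of subspaces. It contains $\Ran\one(H\ge\beta)$ and is contained in $\Ran\one(H>\alpha)$. The projector on its orthogonal complement satisfies \eqref{eq:sandwich}.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $X$ be a finite simplicial complex of dimension at most $2K+1$, and let $1\le K\le N\le M-K$. Assume that $\alpha<\lambda_{N-K+1}$ and $\lambda_{N+K}<\beta$ on a closed set $X_0\subset X$. Then every family $P_0$ of rank $N$ can be approximated uniformly by families that are transverse on $X_0$.
\end{lemma}

\begin{proof}
After a subdivision, each simplex $\tau$ that meets $X_0$ admits a constant $t$ with $\lambda_{N+K}<t<\beta$ on $\tau$, which is nowhere an eigenvalue on $\tau$. The subspaces $F(x)=\Ran\one(H(x)>t)$ are continuous on $\tau$. They contain $\Ran\one(H\ge\beta)$ and have dimension at most $M-N-K$. Since $\tau$ is contractible, a continuous change of basis makes $F$ constant.

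The $N$-planes that meet $F$ non-trivially form an algebraic set of complex codimension at least $K+1$. Its real codimension exceeds $\dim\tau$, so a small perturbation of $P_0$ on $\tau$ achieves $\Ran P_0\cap F=\{0\}$. This perturbation is a conjugation by $e^{\ri k(x)}$ with $k$ small, and it extends to $X$ by Tietze's theorem.

The second condition in \eqref{eq:transverse} is treated in the same way: $\ker P_0$ has dimension $M-N$ and must avoid a subspace of dimension at most $N-K$. The conditions obtained on each simplex are open, so they can be imposed one after the other.
\end{proof}

We turn to winding numbers, which are needed only for Theorem~\ref{th:no}. Let $n\geq2$, and let $\T$ be the unit circle, with coordinate $\zeta$. For $g:\bbS^2\times\T\to\GL_n(\C)$, let $W(g)\in\Z$ be the value on $\bbS^2\times\T$ of the pull-back of the standard class in $H^3(\GL_n(\C);\Z)$. For smooth $g$,
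\[
W(g)=\frac1{24\pi^2}\int_{\bbS^2\times\T}\Tr\big((g^{-1}\mathrm dg)^3\big).
\]
It is a homotopy invariant, and $W(gg')=W(g)+W(g')$. It vanishes if $g$ is independent of $\zeta$, or if $g$ is diagonal. For a family of orthogonal projectors $P$ on $\bbS^2$ we set
\[
\Ch(P):=W(\zeta P+1-P).
\]
Up to orientation this is the Chern number of $P$. We only use the definition.

The number $W$ is also defined for families of injective maps $\C^{n-1}\to\C^n$. Indeed, the conjugated cofactors provide a continuous last column that makes the matrix invertible. Any two completions differ by a triangular factor that is homotopic to $\diag(1,\dots,1,s)$ for some scalar function $s$, so they have the same winding number. This extension of $W$ is again a homotopy invariant.

The next lemma is a version for families of the classical inertia theorem \cite{OS}.

\begin{lemma}\label{lem:inertia}
Let $T$ and $J$ be families of $n\times n$ matrices on $\bbS^2$, with $J$ Hermitian and invertible. If $T^*JT-J>0$, then $T-\zeta$ is invertible for all $\zeta\in\T$, and $W(T-\zeta)=-\Ch(\one(J>0))$.
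\end{lemma}

\begin{proof}
Let $P=\one(J>0)$ and $P'=1-P$. For $s\in[0,1]$, set $g_s=(P+sP')T-\zeta(sP+P')$. If $g_sv=0$, then $PTv=s\zeta Pv$ and $sP'Tv=\zeta P'v$, so that
\[
\langle Tv,JTv\rangle-\langle v,Jv\rangle=(s^2-1)\Big(\big\||J|^{1/2}Pv\big\|^2+\big\||J|^{1/2}P'Tv\big\|^2\Big)\le0 .
\]
Hence $v=0$, and $g_s$ is a homotopy of invertible matrices. It joins $g_1=T-\zeta$ to $g_0=(P+\zeta P')(PT-P')$. The last factor does not depend on $\zeta$, and $P+\zeta P'=\zeta(\zeta P+P')^{-1}$.
\end{proof}

We regard $\SU(2)$ as a subgroup of $\U(n)$, and write $\DD^3$ for the closed unit ball.

\begin{lemma}\label{lem:sum}
Let $\sigma:\DD^3\to\SU(2)$ be equal to $1$ on $\bbS^2$ and of degree one. Assume that $\sigma=e^{\ri a}e^{\ri b}$ in $\U(n)$, and that $[a,b]=0$ on $\bbS^2$. Then the projectors $P_j=\one(a+b>\pi+2\pi j)$ are continuous on $\bbS^2$, and
\[
\sum_{j\in\Z}\Ch(P_j)=\pm1 .
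\]
\end{lemma}

\begin{proof}
On $\bbS^2$ we have $e^{\ri(a+b)}=1$. So $a+b$ has its spectrum in $2\pi\Z\cap[-2\pi L,2\pi L]$ for some integer $L$, and the $P_j$ are continuous.

The map $e^{\ri sa}e^{\ri sb}$ is defined on $\DD^3\times[0,1]$, so its restriction to the boundary has winding number zero. It is constant for $s=0$, and equal to $\sigma$ for $s=1$. On $\bbS^2\times[0,1]$, with $\zeta=e^{2\pi\ri s}$, it equals
\[
e^{\ri s(a+b)}=\zeta^{-L}\prod_{j=-L}^{L-1}(\zeta P_j+1-P_j).
\]
The face $s=1$ contributes $\pm1$, and the result follows from the additivity of $W$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

The set in the theorem is open. Indeed, if $u'$ is close to $e^{\ri a}e^{\ri b}$ with $\|b\|<\pi$, then $-1$ is never an eigenvalue of $e^{-\ri a}u'$. It remains to prove density. The case $n=1$ is trivial, so let $n\geq2$. If $d\le3$ we take $d=3$.

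We may assume that $X$ is a finite simplicial complex of dimension at most $d$. To see this, write $u=\prod_je^{\ri h_j}$, and choose a finite open cover of order at most $d+1$ on whose members all the $h_j$ are nearly constant. By means of a partition of unity, the $h_j$ are then approximated by pull-backs of piecewise affine maps on the nerve of the cover.

We set $K=\lfloor d/2\rfloor$, so that $d\le2K+1$ and $2\le 2K\le n$. The plan is to realise the eigenphases of $u$ as consecutive bands of a Hermitian family, and to disentangle $2K$ of them. These $2K$ bands must fit in a window shorter than $2\pi$. This can be arranged everywhere, except when $(d,n)=(3,2)$.

\subsection{The case $(d,n)\neq(3,2)$}

\noindent{\bf Step 1: general position.}
The unitary matrices with an eigenvalue of multiplicity at least $p$ form a closed semialgebraic set of codimension $p^2-1$. Take $p=n-2K+2$. If $d=3$, then $p=n\ge3$. If $d\ge4$, then $p\ge\sqrt d+2$. In both cases $p^2-1>d$. After a small perturbation, we may therefore assume that
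\begin{equation}\label{eq:mult}
\text{all eigenvalues of $u(x)$ have multiplicity less than $n-2K+2$, for all $x$.}
\end{equation}

\medskip\noindent{\bf Step 2: the eigenphases as a band structure.}
This is where the null-homotopy is used. Write $u=v_1v_2\cdots v_m$ with $m\ge20$ and $\|v_j-1\|<\eta$, where $\eta\le1/10$ is an absolute constant fixed below. On $(\C^n)^m$, with indices modulo $m$, define the unitary operators
\[
(V\xi)_j=v_j\xi_{j+1},\qquad(S\xi)_j=\xi_{j+1}.
\]
Then $\|V-S\|<\eta$. The equation $V\xi=e^{\ri\lambda/m}\xi$ determines $\xi$ from $\xi_1$, forces all the $\xi_j$ to have the same norm, and is solvable exactly when $u\xi_1=e^{\ri\lambda}\xi_1$. So the map
\[
R:\xi\mapsto\sqrt m\,\xi_1
\]
is an isometry from $\ker(V-e^{\ri\lambda/m})$ onto $\ker(u-e^{\ri\lambda})$.

For $\tau\in(-\pi,\pi]$, let $f(e^{\ri\tau})=\arcsin(\sin\tau)$ and $\psi(e^{\ri\tau})=(2|\tau|-\pi)_+^{1/2}$. These functions are continuous on the circle, and $f+\psi^2\sgn\tau=\tau$. We define a continuous Hermitian family by
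\[
H:=m\big(f(V)+\psi(V)\,\sgn(\arg S)\,\psi(V)\big).
\]
If $V$ is replaced by $S$, this formula gives $m\arg S$. Approximating $f$ and $\psi$ by trigonometric polynomials, we can fix $\eta$, independently of $m$ and $n$, so that
\begin{equation}\label{eq:close}
\|H/m-\arg S\|\le1/10 .
\end{equation}
On the spectral subspace $|\arg V|\le\pi/2$ we have $H=m\arg V$. Its orthogonal complement is therefore invariant under $H$, and a unit vector $\xi$ in this complement satisfies
\[
\|H\xi\|/m\ge\|(S-1)\xi\|-\tfrac1{10}\ge\|(V-1)\xi\|-\tfrac2{10}\ge\sqrt2-\tfrac2{10}>1 .
\]
We conclude that
\begin{equation}\label{eq:bands}
\text{for $|\lambda|<m$, $R$ is an isometry from $\ker(H-\lambda)$ onto $\ker(u-e^{\ri\lambda})$.}
\end{equation}
In particular, the eigenvalues of $H$ satisfy $\lambda_{j+n}=\lambda_j+2\pi$ within $(-m,m)$.

Choose $N$ such that the $N$-th eigenvalue of $\arg S$ is zero. By \eqref{eq:close}, $|\lambda_N|\le m/10$ on $X$. As $m\ge20$, the interval $[\lambda_N-4\pi,\lambda_N+4\pi]$ lies in $(-m,m)$. It contains all the energies used below.

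\medskip\noindent{\bf Step 3: disentangling.}
Consider the centre and the width of the $2K$ bands around the index $N$,
\[
c=\tfrac12(\lambda_{N+K}+\lambda_{N-K+1}),\qquad w=\lambda_{N+K}-\lambda_{N-K+1}.
\]
Since $\lambda_{N-K+1}+2\pi=\lambda_{N-K+1+n}$, we have $w\le2\pi$. Equality at a point would give $\lambda_{N+K}=\lambda_{N-K+1+n}$ there, and hence an eigenvalue of $u$ of multiplicity at least $n-2K+2$. This is excluded by \eqref{eq:mult}.

By compactness, there is a constant $r<\pi$ with $w<2r$ on $X$. We apply Lemma~\ref{lem:generic} with $X_0=X$, $\alpha=c-r$, $\beta=c+r$, and any constant $P_0$ of rank $N$. Lemma~\ref{lem:sandwich} then gives a continuous family of projectors $P$ with
\begin{equation}\label{eq:P}
\one(H\le c-r)\le P\le\one(H<c+r).
\end{equation}

\medskip\noindent{\bf Step 4: the two logarithms.}
Let $\ell(x)$ be the Hermitian matrix with spectrum in $(-\pi,\pi]$ such that $u=e^{\ri c}e^{\ri\ell}$. It may be discontinuous in $x$. However, $F(\ell)$ is continuous whenever $F$ is continuous on $\R/2\pi\Z$.

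Fix $r'\in(r,\pi)$ and a continuous function $\chi:\R\to[0,1]$, equal to $1$ on $[-r,r]$ and to $0$ outside $(-r',r')$. The family
\[
Q:=R\,\chi(H-c)\,P\,\chi(H-c)\,R^*
\]
is continuous. By \eqref{eq:bands}, and because $2r'<2\pi$, the map $R$ identifies the spectral subspace $|H-c|<r'$ isometrically with the spectral subspace $|\ell|<r'$, and $H-c$ with $\ell$ on them. By \eqref{eq:P}, $Q$ is therefore block diagonal for the three spectral subspaces
\begin{equation}\label{eq:blocks}
\ell\le-r,\qquad|\ell|<r,\qquad\ell\ge r .
\end{equation}
It equals $\chi(\ell)^2$ on the first, it is an orthogonal projector on the second, and it vanishes on the third.

Let $\varphi$ be the continuous $2\pi$-periodic function that equals $t$ on $[-r,r]$ and is affine on $[r,2\pi-r]$. For $t\in(-\pi,\pi]$, set
\[
F(t)=t-\varphi(t)+2\pi\big(1-\chi(t)^2\big)\one(t\le-r).
\]
This function is continuous at $-r$, and its limit at $-\pi$ is $\pi-\varphi(\pi)=F(\pi)$. It is thus continuous on $\R/2\pi\Z$. We obtain two continuous Hermitian families
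\[
a:=c+F(\ell)+2\pi Q,\qquad b:=\varphi(\ell),
\]
with $\|b\|\le r<\pi$. On the three subspaces \eqref{eq:blocks}, $a$ equals respectively
\[
c+\ell-b+2\pi,\qquad c+2\pi Q,\qquad c+\ell-b .
\]
On the second one, $\ell-b=0$ and $e^{2\pi\ri Q}=1$. Hence $e^{\ri a}=e^{\ri(c+\ell-b)}=ue^{-\ri b}$, which is the desired factorisation.

\subsection{The case $(d,n)=(3,2)$}

Here $K=1$, and the scalar matrices have codimension $3$ in $\U(2)$. In Step 1 we can only arrange that $u$ is scalar at finitely many points. Step 2 is unchanged. The set $\Sigma$ on which $w=\lambda_{N+1}-\lambda_N$ equals $2\pi$ is finite, but it may be non-empty.

As in \cite{CGLM}, we keep the true spectral projector near these points and disentangle away from them. The projector $\Pi$ on the first $N$ bands of $H$ is continuous near $\Sigma$, since $\lambda_N<\lambda_{N+1}$ there. Let $\Omega$ be a union of small disjoint closed neighbourhoods of the points of $\Sigma$, on each of which $\Pi$ is continuous and stays within $1/4$ of its value at that point. The Grassmannian is path-connected, so there is a family $P_0$ of rank $N$ on $X$ with $\|P_0-\Pi\|\le1/4$ on $\Omega$.

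Let $X_0$ be the complement of the interior of $\Omega$, and choose $r<\pi$ with $w<2r$ on $X_0$. By Lemma~\ref{lem:generic}, a perturbation of size less than $1/4$ makes $P_0$ transverse on $X_0$, for $\alpha=c-r$ and $\beta=c+r$.

On $\Omega$ we have $\lambda_N<c<\lambda_{N+1}$, so that $\one(H\le\alpha)\le\Pi\le\one(H<\beta)$. Since $\|P_0-\Pi\|<1$ there, \eqref{eq:transverse} holds on $\Omega$ as well. Lemma~\ref{lem:sandwich} gives \eqref{eq:P}, and Step 4 applies without change. This completes the proof of Theorem~\ref{th:main}.\qed

\appendix

\section{Exact factorisation is impossible}\label{app:no}

We prove the first part of Theorem~\ref{th:no}. Let $n\ge2$ and $E=\C^{n-1}\oplus\{0\}$, and consider the loop in $\SU(n)$
\[
\gamma(\theta)=\diag\big(e^{\ri\theta},\dots,e^{\ri\theta},e^{-\ri(n-1)\theta}\big),\qquad\theta\in\bbS^1=\R/2\pi\Z .
\]
It acts on $E$ as the scalar $e^{\ri\theta}$. We shall transport the Chern numbers of Lemma~\ref{lem:sum} around this loop and find that they come back shifted by one index. Two lemmas are needed, and both exploit factorisations of nearby families.

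\begin{lemma}\label{lem:commute}
Let $a,b$ be Hermitian matrices such that $e^{\ri a}e^{\ri b}=z$ is scalar. Let $\mathcal S$ be a set of Hermitian matrices that spans $M_n(\C)$ together with $1$. Assume that for each $h\in\mathcal S$ there are Hermitian matrices $a_k\to a$, $b_k\to b$ and positive numbers $\delta_k\to0$ with $e^{\ri a_k}e^{\ri b_k}=ze^{\ri\delta_kh}$. Then $[a,b]=0$.
\end{lemma}

\begin{proof}
The matrix $e^{\ri a_k}$ commutes with $a_k$, and $ze^{-\ri b_k}=e^{-\ri\delta_kh}e^{\ri a_k}$ commutes with $b_k$. Both have zero trace against $[a_k,b_k]$, and therefore
\[
\Tr\big((1-e^{-\ri\delta_kh})\,e^{\ri a_k}[a_k,b_k]\big)=0 .
\]
Dividing by $\delta_k$ and passing to the limit, we get $\Tr(he^{\ri a}[a,b])=0$. This also holds for $h=1$, so $e^{\ri a}[a,b]=0$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $\theta_*>0$ be such that $\gamma(\theta_*)=e^{\ri\theta_*}$. Let $a,b,h$ be Hermitian families on $\bbS^2\times[0,\theta_*]$ with $e^{\ri a}e^{\ri b}=\gamma(\theta)$. Fix $j\in\Z$ and set
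\[
J=a+b-(\theta+\pi+2\pi j).
\]
Assume that:
\begin{enumerate}[(i)]
\item on the two boundary spheres, $[a,b]=0$ and $\|[a,h]\|\le1$;
\item at every point, $\langle v,(2J^2+\ri[a,h])v\rangle>0$ for every eigenvector $v$ of $e^{\ri b}$ that lies in $E$;
\item there are Hermitian families $a_k\to a$, $b_k\to b$, converging uniformly, and positive numbers $\delta_k\to0$, such that $e^{\ri a_k}e^{\ri b_k}=e^{\ri\delta_kh}\gamma(\theta)$.
\end{enumerate}
Then $J$ is invertible on both boundary spheres, and $\Ch(\one(J>0))$ takes the same value on them.
\end{lemma}

\begin{proof}
On the boundary, $e^{\ri(a+b)}=e^{\ri\theta}$ by (i), so $|J|\ge\pi$ there. Define\[
J_k=a_k+b_k-(\theta+\pi+2\pi j),\qquad U_k=e^{\ri b_k},\qquad T_k=(1+\delta_kJ_k)U_k .
\]
Let $v$ be a unit vector with $\gamma(\theta)v=e^{\ri\theta}v$. This includes all unit vectors of $E$, and on the boundary all those of $\C^n$. By (iii), $e^{\ri a_k}U_kv=e^{\ri\theta}e^{\ri\delta_kh}v$, and hence
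\[
\langle U_kv,a_kU_kv\rangle=\langle e^{\ri\delta_kh}v,a_ke^{\ri\delta_kh}v\rangle=\langle v,a_kv\rangle+\delta_k\langle v,\ri[a_k,h]v\rangle+O(\delta_k^2).
\]
Moreover $\langle U_kv,b_kU_kv\rangle=\langle v,b_kv\rangle$. Expanding $T_k$, we obtain
\begin{equation}\label{eq:key}
\langle T_kv,J_kT_kv\rangle-\langle v,J_kv\rangle=\delta_k\Big(2\|Je^{\ri b}v\|^2+\langle v,\ri[a,h]v\rangle+o(1)\Big),
\end{equation}
uniformly in the point and in $v$.

We claim that, for large $k$, the map $T_k-\zeta$ is injective on $E$ at every point and for every $\zeta\in\T$. Otherwise, along a subsequence, there are points, numbers $\zeta_k\in\T$ and unit vectors $v_k\in E$ with $T_kv_k=\zeta_kv_k$. For these, the left-hand side of \eqref{eq:key} vanishes. By compactness we find a point and a unit vector $v\in E$ with $e^{\ri b}v=\zeta v$ and $2\|Jv\|^2+\langle v,\ri[a,h]v\rangle=0$. This contradicts (ii).

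It follows that $W\big((T_k-\zeta)|_E\big)$, computed on the sphere $\bbS^2\times\{\theta\}$, does not depend on $\theta$. On the boundary, the bracket in \eqref{eq:key} is at least $2\pi^2-1+o(1)$ for all unit vectors of $\C^n$. So $T_k^*J_kT_k-J_k>0$ there for large $k$. By Lemma~\ref{lem:inertia}, $T_k-\zeta$ is an invertible completion of $(T_k-\zeta)|_E$, with winding number $-\Ch(\one(J_k>0))$. Finally, $\one(J_k>0)\to\one(J>0)$ uniformly on the boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:no} for general $n$]\mbox{}

\medskip\noindent{\bf Step 1: the space and the family.}
Let $\rho_k=1+1/k$ for $k\geq1$, and
\[
Y=(\DD^3\times\{0\})\cup(\bbS^2\times\bbS^1)\cup\bigcup_{k\ge1}(\rho_k\bbS^2\times\bbS^1).
\]
This is a three-dimensional compact subset of $2\DD^3\times\bbS^1$, which embeds in $\R^4$. Let $\sigma$ be a map as in Lemma~\ref{lem:sum}, extended by $1$ outside $\DD^3$. Choose a countable dense set $\mathcal D$ of Hermitian families on $\bbS^2\times\bbS^1$, and a sequence $(h_k)$ in which each element of $\mathcal D$ occurs infinitely often. Set $\delta_k=k^{-1}(1+\|h_k\|)^{-1}$, and define
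\begin{align*}
u(x,\theta)&=\sigma(x)\gamma(\theta)&&\text{if }|x|\le1,\\
u(\rho_ky,\theta)&=e^{\ri\delta_kh_k(y,\theta)}\gamma(\theta)&&\text{if }y\in\bbS^2 .
\end{align*}
Since $\delta_k\|h_k\|\to0$, $u$ is the product of an exponential and of the restriction to $Y$ of $\sigma(x)\gamma(\theta)$. The latter map sends $2\DD^3\times\bbS^1$, which retracts on a circle, to the simply connected group $\SU(n)$. Thus $u\in\cU_0(Y,n)$.

Suppose that $u=e^{\ri a}e^{\ri b}$ on $Y$. The families $a_k(y,\theta)=a(\rho_ky,\theta)$ and $b_k(y,\theta)=b(\rho_ky,\theta)$ converge uniformly to $a$ and $b$ on $\bbS^2\times\bbS^1$. Passing to subsequences, we see that condition (iii) of Lemma~\ref{lem:transport} holds for every $h\in\mathcal D$.

\medskip\noindent{\bf Step 2: the Chern numbers.}
By Lemma~\ref{lem:commute}, $[a,b]=0$ on $\bbS^2\times\{0\}$. On this sphere, let $c_j=\Ch(\one(a+b>\pi+2\pi j))$. Then $c_j=0$ for large $|j|$, and Lemma~\ref{lem:sum} gives
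\begin{equation}\label{eq:sum}
\sum_jc_j=\pm1 .
\end{equation}

\medskip\noindent{\bf Step 3: the choice of the perturbation.}
Fix $j$, and define $J$ on $\bbS^2\times[0,2\pi]$ as in Lemma~\ref{lem:transport}. We look for $h$ such that
\begin{equation}\label{eq:mourre}
2J^2+\ri[a,h]\quad\text{is positive definite as a quadratic form on }E .
\end{equation}
This is a positive commutator estimate in the spirit of Mourre \cite{Mourre}.

Assume that \eqref{eq:mourre} has no Hermitian solution $h$ at some point. Separating an affine space from the open cone of positive definite forms, we find a non-zero matrix $\varrho\ge0$, with range in $E$, such that $\Tr\big(\varrho(2J^2+\ri[a,h])\big)\le0$ for all Hermitian $h$. This forces $[\varrho,a]=0$, and then $J\varrho=0$. So $\Ran\varrho$ contains an eigenvector $v$ of $a$ with $Jv=0$. It is also an eigenvector of $b$, and
\[
\gamma(\theta)v=e^{\ri a}e^{\ri b}v=e^{\ri(\theta+\pi+2\pi j)}v=-e^{\ri\theta}v .
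\]
This is impossible, since $v\in E$.

Thus \eqref{eq:mourre} can be solved at each point. For $\theta=0$ and $\theta=2\pi$ it is solved by $h=0$, because $J$ is invertible there. The condition is open, and convex in $h$. A partition of unity therefore gives a continuous solution on $\bbS^2\times[0,2\pi]$ that vanishes at both ends, and so is defined on $\bbS^2\times\bbS^1$. A sufficiently close $h\in\mathcal D$ satisfies (i) and (ii) of Lemma~\ref{lem:transport}.

\medskip\noindent{\bf Step 4: conclusion.}
We apply Lemma~\ref{lem:transport} with $\theta_*=2\pi$. The families $a$ and $b$ are the same at both ends, whereas the threshold $\theta+\pi+2\pi j$ has increased by $2\pi$. Hence $c_j=c_{j+1}$ for all $j$. All the $c_j$ must then vanish, in contradiction with \eqref{eq:sum}.
\end{proof}

\section{Two bands on the three-dimensional ball}\label{app:two}

It remains to prove the last statement of Theorem~\ref{th:no}. For $n=2$, half of the loop $\gamma$ is enough, and perturbations are needed only at its two ends $\gamma(0)=1$ and $\gamma(\pi)=-1$.

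Let $(h_k)$ run periodically through the three Pauli matrices. Choose a continuous path $p:[0,1]\to\SU(2)$ with $p(0)=p(1)=1$ and $p(1/k)=e^{\ri h_k/k}$ for $k\ge2$. On the ball $|x|\le3+\pi$, define
\[
u(x)=\begin{cases}
\sigma(x),&|x|\le1,\\
p(2-|x|),&1\le|x|\le2,\\
\gamma(|x|-2),&2\le|x|\le2+\pi,\\
-p(|x|-2-\pi),&2+\pi\le|x|\le3+\pi .
\end{cases}
\]
This map is null-homotopic, since the ball is contractible. On the ball $|x|\le2$ it has boundary value $1$ and degree one. Suppose that $u=e^{\ri a}e^{\ri b}$. As $\det u=1$, the function $\Tr(a+b)$ is constant. By Lemma~\ref{lem:commute}, $a$ and $b$ commute on the spheres $|x|=2$ and $|x|=2+\pi$.

We apply Lemma~\ref{lem:transport} on the shell between these spheres, with $\theta=|x|-2$, $\theta_*=\pi$, $h=0$, $a_k=a$ and $b_k=b$. Only (ii) needs checking, and it is clear on the boundary, where $J$ is invertible. Let $0<\theta<\pi$, and suppose that $v\in E$ is an eigenvector of $e^{\ri b}$ with $Jv=0$. Then $v$ is also an eigenvector of $e^{\ri a}$. Since $\gamma(\theta)$ is not scalar, one of these two exponentials has simple spectrum. So $v$ is an eigenvector of $a$ or of $b$, and then of both, because $Jv=0$. This gives $\gamma(\theta)v=-e^{\ri\theta}v$, which is absurd. Therefore, for every $j$, the number
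\[
c_j=\Ch\big(\one(a+b>\theta+\pi+2\pi j)\big)
\]
is the same for $\theta=0$ and for $\theta=\pi$.

On either sphere, the eigenvalues of $a+b$ are two constants $\theta+2\pi j_1\le\theta+2\pi j_2$, with $j_1,j_2\in\Z$. The numbers $c_j$ vanish unless $j_1\le j<j_2$, and they are all equal in that range. Lemma~\ref{lem:sum}, applied to the ball $|x|\le2$, shows that they add up to $\pm1$. So exactly one of them is non-zero, and its index is $j_1=j_2-1$. The integers $j_1$ and $j_2$ are thus the same on both spheres. But then
\[
\Tr(a+b)=2\theta+2\pi(j_1+j_2)
\]
takes different values for $\theta=0$ and $\theta=\pi$. This contradiction completes the proof of Theorem~\ref{th:no}.\qed

\end{document}
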